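# A short proof that P₆-free graphs can be four-colored in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Spirkl and Zhong proved, in two long papers, that 4-precoloring extension is solvable in polynomial time for graphs with no induced six-vertex path. We give a short proof of this theorem. The main theorems of both papers follow at once. The only outside result we need is that 2-SAT is solvable in polynomial time.

## 1. Introduction

Write $[4]=\{1,2,3,4\}$. All colorings are proper. A graph is *$P_6$-free* if it has no induced path on six vertices.

**Theorem 1.** *There is a polynomial-time algorithm that, given a $P_6$-free graph $G$, a set $X_0\subseteq V(G)$ and a coloring $f:X_0\to[4]$ of $G[X_0]$, extends $f$ to a 4-coloring of $G$ or reports that there is no extension.*

### Previous work

Huang [7] proved that 5-coloring $P_6$-free graphs and 4-coloring $P_7$-free graphs are NP-complete, and conjectured that 4-coloring $P_6$-free graphs is polynomial. List 4-coloring of $P_6$-free graphs is NP-complete [5]. See [8] for a recent account of the area.

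Theorem 1 is due to Chudnovsky, Spirkl and Zhong [2, 3], and we know of no other proof. Their proof passes through *excellent starred precolorings*. These are tuples $(G,S,X_0,X,Y^*,f)$ with $V(G)=S\cup X_0\cup X\cup Y^*$ such that:

- $f$ is a 4-coloring of $G[S\cup X_0]$;
- $G[S]$ is connected, and no vertex outside $S$ is adjacent to all of $S$;
- every vertex of $X$ has neighbors of at least two colors in $S$;
- for each component of $G[Y^*]$, every vertex of $X$ is adjacent to all or none of it, and some vertex outside $Y^*$ is adjacent to all of it.

Part II [3] reduces the problem to such instances with $|S|$ bounded, by establishing sixteen axioms in turn. Part I [2] solves these instances. We prove Theorem 1 directly, using no result of either paper, and so obtain both main theorems.

**Corollary 2.**

(a) (Main theorem of [3].) *There are a constant $C$ and a polynomial-time algorithm that, given $(G,X_0,f)$ as in Theorem 1, outputs a collection $\mathcal L$ of at most $|V(G)|^C$ excellent starred precolorings $(G',S',X_0',X',Y^*,f')$. In each of them, $G'$ is an induced subgraph of $G$, $|S'|\le C$, $X_0\subseteq S'\cup X_0'$, and $f'$ extends $f$. Knowing which members of $\mathcal L$ have extensions, one can decide in polynomial time whether $f$ has one. Given those extensions, one can construct an extension of $f$ in polynomial time, if one exists.*

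(b) (Main theorem of [2].) *For an excellent starred precoloring of a $P_6$-free graph, one can find an extension, or determine that there is none, in polynomial time.*

*Proof.* Part (b) is a special case of Theorem 1. For (a), run the algorithm of Theorem 1. If there is no extension, output $\mathcal L=\emptyset$. If it finds an extension $c$, take a maximal clique $S'$ and output the single tuple $(G,S',V(G)\setminus S',\emptyset,\emptyset,c)$. All requirements hold with $C=4$. ∎

### What is new

The contribution is the proof, which has three new ingredients.

1. Two lemmas about a fixed coloring (Lemmas 5 and 7) supply all the vertices we guess. They replace the sixteen axioms of [3] and the reduction to orthogonal precolorings in [2].
2. We never restore a property after enlarging the guessed set. Such an enlargement damages only boundedly many modules, and we color those outright.
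3. One 2-SAT instance followed by Kempe changes finishes the coloring. This replaces the companion triples and insulating cutsets of [2].

Several ideas come from [2, 3]: bounded seeds and the lists they define, guessing vertices with largest neighborhoods, making components into modules, orthogonal lists, the twin replacement in Lemma 8, and using 2-SAT to choose between complementary pairs of colors. The layering in Lemma 5 is a form of Gyárfás's path argument [6]. As in [2, 3], the degree of the polynomial is huge.

### Notation

A *pair* is a 2-subset $P$ of $[4]$, and $\bar P=[4]\setminus P$. A family of lists is *orthogonal* if it is contained in $\{P,\bar P\}$ for some pair $P$.

We identify vertex sets with the subgraphs they induce. The set of vertices with a neighbor in $A$ is $N(A)$; it may meet $A$. A set $D$ is a *module* if every vertex outside $D$ is adjacent to all or none of $D$.

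A vertex $z$ *splits* a set $R$ if $z\notin R$ and there is an induced path $z{-}a{-}b$ with $a,b\in R$. A vertex outside $R$ that does not split $R$ is adjacent to all or none of each component of $R$.

An *$L$-coloring* gives each vertex $v$ a color from its list $L(v)$. Like [3], we use the following known fact, which holds even for $P_7$-free graphs [1]. The appendix gives a short proof.

**Lemma 3.** *Given a $P_6$-free graph with lists $L(v)\subseteq\{1,2,3\}$, one can find an $L$-coloring, or determine that there is none, in polynomial time.*

To *guess* means to try all possibilities. We guess only a bounded number of vertices, colors and bits, so there are polynomially many branches. We assume that a solution exists and describe the branch on which all guesses are right. Any branch that gets stuck or exceeds the polynomial time bound is abandoned, and every output is checked.

## 2. Seeds

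In this section $H$ is a $P_6$-free graph with a fixed 4-coloring $c$. For a set $S\subseteq V(H)$, called a *seed*, and for $K\subseteq[4]$, put
$$\Lambda_S(v)=[4]\setminus c(N(v)\cap S),\qquad R_K(S)=\{v\in V(H):K\subseteq\Lambda_S(v)\}.$$
We always have $c(v)\in\Lambda_S(v)$, and both sets can only shrink as $S$ grows. The seed $S$ is *$K$-clean* if no vertex with color in $K$ splits $R_K(S)$.

### Cleaning

**Lemma 4.** *Let $s$ be a vertex, let $I\subseteq N(s)$ be stable, and let $R$ be a vertex set disjoint from $N(s)$. There is $I'\subseteq I$ with $|I'|\le5$ such that no vertex of $I$ splits $R\setminus N(I')$.*

*Proof.* We may assume $I\neq\emptyset$. Pick $z_0\in I$ and let $R'=R\setminus N(z_0)$, so $s\notin R'$. For each $j\in[4]$, pick $z_j\in I$ with the most neighbors of color $j$ in $R'$. Let $I'=\{z_0,\dots,z_4\}$.

Suppose $z{-}a{-}b$ is an induced path with $z\in I$ and $a,b\in R\setminus N(I')$. Let $j=c(a)$. Since $a$ is adjacent to $z$ and not to $z_j$, some $a'\in R'$ of color $j$ is adjacent to $z_j$ and not to $z$. The vertices $a,a'$ have the same color, so they are nonadjacent.

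If $a'$ is nonadjacent to $b$, then $a'{-}z_j{-}s{-}z{-}a{-}b$ is an induced $P_6$. Otherwise $z_0{-}s{-}z{-}a{-}b{-}a'$ is one. ∎

**Lemma 5.** *For every seed $S$ and every $K\subseteq[4]$, there is a $K$-clean seed $S'\supseteq S$ with $|S'|\le21^5|S|$.*

*Proof.* Let $W_{-1}=V(H)$ and $T_0=S\cap c^{-1}(K)$. For $g=0,1,\dots$, put $W_g=W_{g-1}\setminus N(T_g)$. For each $s\in T_g$ and $i\in K$, apply Lemma 4 with
$$I=N(s)\cap W_{g-1}\cap c^{-1}(i),\qquad R=W_g,$$
and let $T_{g+1}$ be the union of the resulting sets $I'$. Then $|T_{g+1}|\le20|T_g|$. Moreover, no vertex of $W_{g-1}\setminus W_g$ with color in $K$ splits $W_{g+1}$.

We have $T_{g+1}\subseteq W_{g-1}\setminus W_g$. So $T_1,T_2,\dots$ are disjoint, and each vertex of $T_{g+1}$ has a neighbor in $T_g$ and none in $T_0,\dots,T_{g-1}$. A vertex of $T_6$ would start an induced $P_6$ through $T_5,\dots,T_1$. Hence $T_6=\emptyset$.

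Put $S'=S\cup T_1\cup\dots\cup T_5$. Then $R_K(S')=W_5=W_6$. Every vertex outside this set lies in $W_{g-1}\setminus W_g$ for some $g\le5$, so $S'$ is $K$-clean. ∎

### Forks

**Lemma 6.** *Let $I,J$ be stable sets in $H$. Either $J\subseteq N(I')$ for some $I'\subseteq I$ with $|I'|\le2$, or some set of at most three vertices of $J$ has no common neighbor in $I$.*

*Proof.* Suppose neither holds. Pick $p\in I$ with the most neighbors in $J$, and pick $u\in J\setminus N(p)$. Among the neighbors of $u$ in $I$, pick $q$ with the most neighbors in $J\cap N(p)$.

Some $w\in J$ is adjacent to neither $p$ nor $q$. By the choice of $p$, some $v\in J$ is adjacent to $p$ and not to $q$. Let $r\in I$ be a common neighbor of $u,v,w$. By the choice of $q$, some $x\in J\cap N(p)$ is adjacent to $q$ and not to $r$. Now $w{-}r{-}v{-}p{-}x{-}q$ is an induced $P_6$. ∎

An *$S$-fork* is a triple $(a,y,b)$ of vertices outside $S$, with $a,b\in N(y)$, whose lists $A=\Lambda_S(a)$, $M=\Lambda_S(y)$ and $B=\Lambda_S(b)$ satisfy
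$$|M|\ge3,\qquad |A\setminus B|=1,\qquad A\cap M\not\subseteq B,\qquad B\cap M\not\subseteq A.$$
The vertices $a,b$ may be adjacent. The *type* of the fork is the triple of the neighborhoods of $a,y,b$ in $S$. The type determines $A,M,B$.

A fork *survives* a set $T$ if none of its vertices is in $T$ and $\Lambda_{S\cup T}=\Lambda_S$ on all three of them. Otherwise $T$ *destroys* it.

**Lemma 7.** *For each type of $S$-fork there is a set $T$ of at most 60 vertices such that one of the following holds:*

(i) *every fork $(a,y,b)$ of this type that survives $T$ has $c(a)\notin B$;*

(ii) *every fork $(a,y,b)$ of this type that survives $T$ has $c(b)\notin M$.*

*Proof.* We consider only forks of the given type. Since $B\cap M\not\subseteq A$, some $s\in S$ is adjacent to the first vertex of every fork and to neither of the other two. Likewise, some $t\in S$ is adjacent to the last vertex of every fork and to neither of the other two.

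Call a fork *active* if its first vertex has color in $B$. If no fork is active, (i) holds with $T=\emptyset$. Otherwise let $a_0$ be the first vertex of an active fork. Let $Y$ be the set of middle vertices of the active forks that survive $\{a_0\}$.

**Claim.** *For $y\in Y$ and $j\in M$, some set of at most five vertices destroys all forks whose last vertex has color $j$ and is nonadjacent to $y$.*

Let $\mathcal F$ be the set of these forks, and let $(a,y,b)$ be an active fork that survives $\{a_0\}$. We may assume that some fork in $\mathcal F$ survives $\{a_0,a,y,b\}$. Let $b''$ be its last vertex. Suppose that some $(a',y',b')\in\mathcal F$ survives $\{a_0,a,y,b,b''\}$.

The colors of $a_0$ and $a$ lie in $A\cap B$. Also $c(y)\in M$, $c(b)\in B$ and $c(b'')\in B\cap M$. Survival and the definition of $\mathcal F$ therefore give:

- $a_0$ is distinct from and nonadjacent to $a$ and $b$;
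- $b'$ and $b''$ are distinct from and nonadjacent to $a_0,a,y,b$ and each other;
- $y'$ is distinct from and nonadjacent to $y$ and $b''$.

In every case there is an induced $P_6$, as the table shows ($\sim$ denotes adjacency). This proves the claim.

| Case | Induced path |
|---|---|
| $s\not\sim t$ and $a\not\sim b$ | $s{-}a{-}y{-}b{-}t{-}b'$ |
| $s\not\sim t$ and $a\sim b$ | $a_0{-}s{-}a{-}b{-}t{-}b'$ |
| $s\sim t$ and $a\not\sim y'$ | $y{-}a{-}s{-}t{-}b'{-}y'$ |
| $s\sim t$ and $a\sim y'$ | $y{-}a{-}y'{-}b'{-}t{-}b''$ |

Let $Y_i=Y\cap c^{-1}(i)$. Suppose that each $Y_i$ lies in the neighborhood of at most two vertices with colors in $M$. These at most eight vertices, together with $a_0$, destroy all active forks, and (i) holds.

Otherwise fix an $i$ for which this fails. By Lemma 6, for each $j\in M$ some set of at most three vertices of $Y_i$ has no common neighbor of color $j$. Apply the claim to each of these vertices with this $j$. We obtain at most $4\cdot3\cdot5$ vertices that destroy every fork whose last vertex has color in $M$. So (ii) holds. ∎

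In case (i), $c(a)$ is the unique color in $A\setminus B$. In case (ii), $c(b)$ is the unique color outside $M$.

An algorithm that knows a bounded seed $S$ and its colors can therefore perform a **fork round**. For each type, it guesses $T$, the colors on $T$, and which case holds. Let $S^+$ be the union of $S$ and all these sets $T$. Then $S^+$ is bounded, and *for every $S$-fork $(a,y,b)$ that survives $S^+$, the algorithm learns $c(a)$ or $c(b)$.*

## 3. Enlarging the precoloring

We now begin the proof of Theorem 1. The components of $G-X_0$ can be treated separately, so assume that $H=G-X_0$ is connected and has at least two vertices. Let $c$ be an extension of $f$. The notions of Section 2 refer to $H$ and $c$.

We enlarge the precoloring in five steps, keeping it extendable. Every seed is guessed together with its colors and is then precolored.

At any time, $U$ is the set of vertices that are not precolored. For $v\in U$, the list $L(v)$ consists of the colors that appear on no precolored neighbor of $v$. Extensions of the current precoloring are thus the same as $L$-colorings of $G[U]$. Also $L(v)\subseteq\Lambda_S(v)$ for every seed $S$ guessed so far.

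**Step 1.** By Lemma 5, guess a nonempty bounded $[4]$-clean seed $S_{[4]}$. For each 3-set $K\subseteq[4]$, guess a bounded $K$-clean seed $S_K\supseteq S_{[4]}$. Precolor every vertex of $H$ that splits $R_K(S_K)$ with the color outside $K$; this agrees with $c$.

Call the components of the five sets $R_K(S_K)$ with $|K|\ge3$ *cells*. No vertex of $U$ splits any of these sets. So from now on, *$D\cap U$ is a module of $G[U]$ for every cell $D$.* Cells are also easy to color.

**Lemma 8.** *There is a polynomial-time procedure $\mathrm{Color}(W,Q)$, for $Q\subseteq[4]$ and a set $W\subseteq U$ that is a single vertex or lies in a cell. It either fails or returns an $L$-coloring of $W$ with colors in $Q$. It succeeds whenever some extension of the current precoloring uses only colors of $Q$ on $W$.*

*Proof.* A single vertex is trivial. Otherwise $W\subseteq R_K(S_{[4]})$ for some 3-set $K$.

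Let $R=R_{[4]}(S_{[4]})$. Its components are modules of $H$. Since the seed is nonempty and $H$ is connected, $R\ne V(H)$ and each component has an outside neighbor. So every 4-coloring of $H$ uses at most three colors on each component of $R$.

Call the nonempty intersections of these components with $W$ *pieces*. There are no edges between pieces. Every vertex $v\in W\setminus R$ has $L(v)\subseteq K$.

Call $F\subseteq K$ *forbidden* for a piece $Z$ if $Z$ has no $L$-coloring that uses at most three colors, all from $Q\setminus F$. Lemma 3 decides this. Supersets of forbidden sets are forbidden.

Replace each piece $Z$ by a stable set containing, for each forbidden $F$, one vertex with list $F$. Join these vertices to the neighbors of $Z$ in $W\setminus R$. Give each $v\in W\setminus R$ the list $L(v)\cap Q$. The new graph arises from an induced subgraph of $G$ by adding nonadjacent twins. It is $P_6$-free because $P_6$ has no twins. All its lists lie in $K$, so we can run Lemma 3 on it.

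A coloring of $W\setminus R$ extends to the vertices replacing $Z$ exactly when the set of colors on their neighbors is not forbidden. In that case it also extends to $Z$ with colors in $Q$. Finally, an extension as in the statement puts no forbidden set on the neighbors of any piece, so then the procedure succeeds. ∎

**Step 2.** Let $S_1$ be the union of the five seeds of Step 1. Perform five fork rounds, obtaining $S_{g+1}=S_g^+$ for $g=1,\dots,5$. Precolor every vertex whose color is learned. From now on, write $S=S_6$ and $\Lambda=\Lambda_S$.

**Step 3.** For each pair $P$, guess a bounded $P$-clean seed $S_P\supseteq S$. If a vertex $u$ of $H$ splits $R_P(S_P)$ and $\Lambda(u)\setminus P$ is a single color, precolor $u$ with that color. This agrees with $c$.

**Step 4.** Process in turn the cells $D$ that meet $S$; there are at most $5|S|$ of them. Guess the set $Q$ of colors used on $D\cap U$ by some extension of the current precoloring. Precolor $D\cap U$ using $\mathrm{Color}(D\cap U,Q)$. Since $D\cap U$ is a module of $G[U]$, that extension remains valid on the rest of $U$.

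**Step 5.** Repeat the following while possible. If $v\in U$ and $i\in L(v)$, and either $L(v)=\{i\}$ or no neighbor $u\in U$ of $v$ has $i\in L(u)$, precolor $v$ with $i$. This preserves extendability.

The precoloring, $U$ and $L$ are now fixed, and $2\le|L(v)|\le|\Lambda(v)|$ for all $v\in U$. Put
$$U_K=\{v\in U:K\subseteq\Lambda(v)\},\qquad X_P=\{v\in U:\Lambda(v)=P\}.$$
Let $X$ be the union of the sets $X_P$ over all pairs $P$. On $X$ we have $L=\Lambda$.

**Lemma 9.** *Let $K\subseteq[4]$ with $|K|\ge3$, and let $P$ be a pair.*

(a) *Every component of $U_K$ is a module of $G[U]$.*

(b) *Let $y\in U_K$. If the $\Lambda$-lists of the neighbors of $y$ in $U\setminus U_K$ cover $K$, then they are orthogonal.*

(c) *If $u{-}a{-}y$ is an induced path in $U$ with $u\in X$ and $P\subseteq L(a)\cap L(y)$, then $u\in X_P\cup X_{\bar P}$.*

*Proof.* We first show:

$(*)$ *If $y\in U_K$ is adjacent to $x\in U\setminus U_K$, then $x\notin R_K(S_K)$.*

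Otherwise $x$ and $y$ lie in one component $D$ of $R_K(S_K)$. This cell meets $U$, so it misses $S$ by Step 4. Some $s\in S$ with color in $K$ is adjacent to $x$, and $s$ is not adjacent to $y$. Since $s\notin D$, we have $s\notin R_K(S_K)$. So $s$ splits $R_K(S_K)$, although $S_K$ is $K$-clean. This proves $(*)$.

(a) By $(*)$, a vertex of $U$ that splits $U_K$ also splits $R_K(S_K)$. No such vertex remains after Step 1.

(b) Suppose not. Choose a minimal set $F$ of these neighbors whose lists cover $K$. Lists have at least two colors, so $|F|\le3$. If the lists of $F$ are orthogonal, then $|F|=2$, and we add a third such neighbor with a different list. Now $|F|\le3$, and the lists of $F$ cover $K$ and are not orthogonal.

By $(*)$, no list $\Lambda_{S_g}(x)$ with $x\in F$ and $1\le g\le6$ contains $K$. These lists therefore have size 2 or 3, while $\Lambda_{S_g}(y)$ has size 3 or 4. So each vertex of $F\cup\{y\}$ changes its list in at most one of the five rounds. Choose $g\le5$ such that $\Lambda_{S_g}=\Lambda_{S_{g+1}}$ on $F\cup\{y\}$.

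The $\Lambda_{S_g}$-lists of $F$ also cover $K$ and are not orthogonal. Their traces on $K$ (their intersections with $K$) are nonempty proper subsets covering $K$. So two of the traces are incomparable.

We can choose two lists that have incomparable traces and also intersect. Indeed, if the first choice gives disjoint lists, these are complementary pairs, and their traces partition $K$. The third list then meets both of them. Its trace is a nonempty proper subset of $K$, so it cannot be comparable with both parts of the partition.

Let $a,b\in F$ have these two lists, with the list of $a$ no larger than that of $b$. Exactly one color of the list of $a$ is missing from that of $b$. So $(a,y,b)$ is an $S_g$-fork that survives $S_{g+1}$. Step 2 then precolored $a$ or $b$, a contradiction.

(c) Otherwise $|\Lambda(u)\setminus P|=1$ and $u\notin R_P(S_P)$. Since $a,y\in R_P(S_P)$, Step 3 precolored $u$, a contradiction. ∎

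No further guesses are made.

## 4. Blocks

Call an edge $uv$ of $G[U]$ *tight* if $|\Lambda(u)\cap\Lambda(v)|\ge3$. The *blocks* are the components of the graph on $U$ formed by the tight edges. Each vertex of $X$ is a block by itself.

A *neighbor* of a block $D$ is a vertex of $U\setminus D$ adjacent to some vertex of $D$. A color is *shared* by $D$ if it lies both in the $\Lambda$-list of a vertex of $D$ and in the $\Lambda$-list of a neighbor of $D$. A block is *narrow* if it has at most two shared colors, and *wide* otherwise.

**Lemma 10.** *Every block is a module of $G[U]$, and every block outside $X$ lies in a cell. If a block is wide, then for some pair $P$ all its neighbors lie in $X_P\cup X_{\bar P}$, and it has a neighbor in each of these two sets.*

*Proof.* Blocks in $X$ are single vertices and are narrow. Let $D$ be another block. It suffices to show that $D$ is a component of $U_K$ for a 3-set $K$, which consists of shared colors if $D$ is wide. The lemma then follows from Lemma 9(a), Lemma 9(b) and $U_K\subseteq R_K(S_K)$.

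If all lists in $D$ have size 3, they equal one set $K$, and this $K$ works. If all lists in $D$ are $[4]$, then $D$ is a component of $U_K$ for every 3-set $K$, so we can choose $K$ as required.

Suppose both sizes occur. Each component $C$ of $U_{[4]}$ inside $D$ is adjacent to a vertex whose list is a 3-set $K$. Since $C$ is a module, Lemma 9(b) for the set $[4]$ shows that every vertex of $U\setminus C$ adjacent to $C$ has its list contained in $K$.

Following a path of tight edges, we see that all lists of size 3 in $D$ equal the same set $K$. So $D$ is a component of $U_K$, and hence a module. Its neighbors are therefore adjacent to $C$, so all its shared colors lie in $K$. This $K$ works. ∎

A vertex $y$ is *hard* if $\{y\}$ is a wide block. The pairs $P,\bar P$ of Lemma 10 are its *sides*. A side $P$ is *open* if $P\subseteq L(y)$. We will use the following fact.

$(\dagger)$ *If $P$ is an open side of $y$ and $a\in N(y)\cap X_P$, then every neighbor $u\in X$ of $a$ lies in $X_P\cup X_{\bar P}$.*

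This follows from Lemma 10 if $u$ is adjacent to $y$, and from Lemma 9(c) if it is not.

## 5. Finishing the coloring

A *draft* is obtained by *deferring* some hard vertices, each to one of its open sides, and choosing an $L$-coloring of the rest of $U$. For a pair $P$, let $V_P$ be the set of vertices of $G$, precolored ones included, that have a color in $P$ or are deferred to $P$. The draft is *good* if $V_P$ is bipartite for every pair $P$.

We find a good draft by 2-SAT and then color its deferred vertices by Kempe changes.

Let $P$ be an open side of a hard vertex $y$. A *$P$-cycle at $y$* is a triangle $yaa'$ or an induced pentagon $yauu'a'$ in $G[U]$, with $a,a'\in X_P$.

$(\ddagger)$ *In any draft, every induced odd cycle in $V_P$ is a $P$-cycle at a vertex deferred to $P$.*

Indeed, the cycle has length 3 or 5 because $G$ is $P_6$-free. It cannot be 2-colored, so it contains a deferred vertex $y$. A precolored vertex with color in $P$ has no neighbor in $X_P\cup\{y\}$. Hence the neighbors of $y$ on the cycle lie in $X_P$, and the whole cycle lies in $U$.

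The next lemma lets us exclude pentagons by clauses with two literals.

**Lemma 11.** *Let $yauu'a'$ be a $P$-cycle at $y$ with $u,u'\notin X_{\bar P}$, labeled so that $u\in X$ implies $u'\in X$. Then $u$ and $u'$ lie in different blocks $D$ and $D'$, and every $L$-coloring of $D'$ uses a color of $P$.*

*Proof.* The blocks differ because blocks are modules, and the one-vertex block $\{a\}$ is adjacent to $u$ but not to $u'$. If $u'\in X$, then $u'\in X_P$ by $(\dagger)$, and we are done. So assume $u,u'\notin X$.

All edges between $D$ and $D'$ are present, and none is tight. So all vertices of $D$ have one list $K$ of size 3, and all vertices of $D'$ have a different list $K'$ of size 3. Both blocks have a neighbor outside $X$, so both are narrow by Lemma 10. The shared colors of each are therefore exactly $K\cap K'$.

Let $K\setminus K'=\{\alpha\}$ and $K'\setminus K=\{\beta\}$. Since $a$ is a neighbor of $D$ and $\alpha$ is not shared by $D$, we have $\alpha\notin P$. Likewise $\beta\notin P$, so $P=K\cap K'$.

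An $L$-coloring of $D'$ avoiding $P$ would use only $\beta$. As $D'$ is connected, this means $D'=\{u'\}$ and $\beta\in L(u')$. But $\beta$ is not shared by $D'$, so Step 5 would have precolored $u'$. ∎

**Lemma 12.** *A good draft can be found in polynomial time.*

*Proof.* For each block $D$ and each shared color $i$ of $D$, take a variable $[D,i]$, meaning "$D$ may use $i$". For other colors, $[D,i]$ stands for the constant *false*. For each open side $P$ of a hard vertex $y$, take a variable $[y,P]$. Impose the following constraints.

1. For adjacent blocks $D,D'$ and each color $i$, require $\neg[D,i]\vee\neg[D',i]$.

2. For a narrow block $D$, require that $\mathrm{Color}(D,Q)$ succeeds, where $Q$ is $[4]$ minus the shared colors $i$ with $[D,i]$ false.

3. Let $D$ be a wide block with $|D|\ge2$, and let $P$ be as in Lemma 10. Require $\bigvee_{i\in P}[D,i]$ and $\bigvee_{j\in\bar P}[D,j]$. Require $\neg[D,i]\vee\neg[D,j]$ whenever $i\in P$, $j\in\bar P$ and $\mathrm{Color}(D,\{i,j\})$ fails.

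4. For a hard vertex $y$ with sides $P,\bar P$, require $\ell_P\vee\ell_{\bar P}$. Here $\ell_P$ is $[y,P]$ if $P$ is open, is $[\{y\},i]$ if $L(y)\cap P=\{i\}$, and is *false* if $L(y)\cap P=\emptyset$. Define $\ell_{\bar P}$ likewise.

5. For each triangle that is a $P$-cycle at $y$, require $\neg[y,P]$. For each pentagon as in Lemma 11, with $D$ the block of $u$, require $\neg[y,P]\vee\neg[D,i]$ for both $i\in P$. If the variable $[u,P]$ exists, also require $\neg[y,P]\vee\neg[u,P]$.

Each constraint involves at most two variables. So this is a 2-SAT instance, and it can be built in polynomial time.

*The instance is satisfiable.* Let $c'$ be an extension of the current precoloring. Make the variable $[D,i]$ true exactly when $c'$ uses $i$ on $D$, and make $[y,P]$ true exactly when $c'(y)\in P$.

Constraint 1 holds because blocks are modules, and constraint 2 holds by Lemma 8. Every color used on a wide block is shared, because the lists of its neighbors cover $[4]$. This gives constraint 4.

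A wide block has neighbors in both $X_P$ and $X_{\bar P}$, so it uses at most one color from each of $P$ and $\bar P$. If it has at least two vertices, it contains an edge and so uses exactly one from each. With Lemma 8, this gives constraint 3.

A violation of constraint 5 would give an odd cycle colored from $P$ by $c'$. For a triangle this is immediate. For a pentagon, replace $u$ and $u'$ by vertices of their blocks with colors in $P$, using Lemma 11 for $u'$.

*A satisfying assignment gives a good draft.* Color each narrow block as in constraint 2. Color each wide block with at least two vertices by $\mathrm{Color}(D,\{i,j\})$, where $i\in P$, $j\in\bar P$ and $[D,i],[D,j]$ are true. Color or defer each hard vertex according to a true literal in constraint 4.

Whenever $D$ uses a shared color $i$, the variable $[D,i]$ is true. A color on both ends of an edge between two blocks would be shared by both, contrary to constraint 1. So we have a draft.

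If some $V_P$ is not bipartite, then by $(\ddagger)$ it contains a $P$-cycle at a vertex $y$ with $[y,P]$ true. By constraint 5 this is not a triangle. So it is a pentagon, and $u,u'\notin X_{\bar P}$ because they lie in $V_P$. Label it as in Lemma 11. Either $u$ is deferred to $P$, or $u$ has a color in $P$, which its block shares because $a\in X_P$. Both cases violate constraint 5. ∎

**Lemma 13.** *A good draft can be turned into an extension of the precoloring in polynomial time.*

*Proof.* Let $y$ be deferred to $P$, say $P=\{1,2\}$. It suffices to construct a good draft with one deferred vertex fewer.

A *chain* is a component of the subgraph of $G$ induced by the vertices colored 1 or 2, precolored vertices included. We consider only chains that meet $N(y)$. All neighbors of $y$ in chains lie in $X_P$. Since $V_P$ is bipartite, the neighbors of $y$ in any one chain all have the same color.

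Call a chain $Z$ *shallow* if each of its vertices lies in $N(y)$ or has a neighbor in $Z\cap N(y)$. A shallow chain contains no precolored vertex, because $L=P$ on $X_P$.

A chain that is not shallow contains an induced three-vertex path in which the first vertex, and no other, is adjacent to $y$. Two such chains would give an induced seven-vertex path with middle vertex $y$. So at most one chain is not shallow.

By the symmetry between colors 1 and 2, assume that every chain containing a neighbor of $y$ of color 1 is shallow. Swap colors 1 and 2 on all these chains, and give $y$ color 1. The coloring stays proper and no precolored vertex changes, so this is a draft. The sets $V_P$ and $V_{\bar P}$ are unchanged.

Suppose that $V_Q$ is no longer bipartite for some pair $Q\notin\{P,\bar P\}$. By $(\ddagger)$, it contains a $Q$-cycle at a vertex $y'$ deferred to $Q$. Some vertex of this cycle has just entered $V_Q$. This vertex is not in $X_Q\cup\{y'\}$. So the cycle is a pentagon $y'auu'a'$, and we may assume that the new vertex is $u$.

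We have $u\ne y$, since $y$ has no neighbor in $X_Q$. Hence $u$ lies in a swapped chain. By $(\dagger)$ applied to $y'$, neither $a$ nor $a'$ has a neighbor in $X_P$. Thus $u\notin X_P$, and so $u$ is not adjacent to $y$. As its chain is shallow, $u$ has a neighbor $e\in N(y)\cap X_P$.

The neighbors of $y$ in $U$ lie in $X_P\cup X_{\bar P}$, and those of $y'$ lie in $X_Q\cup X_{\bar Q}$. It follows that there are no edges between $\{y,e\}$ and $\{a,y',a'\}$. Then
$$y{-}e{-}u{-}a{-}y'{-}a'$$
is an induced $P_6$, a contradiction. So the new draft is good. ∎

**Proof of Theorem 1.** Steps 1–5 create polynomially many branches, each taking polynomial time. If $f$ has an extension, then on the branch with correct guesses Lemmas 12 and 13 produce one. If no branch produces an extension, report that none exists. ∎

## Appendix: proof of Lemma 3

This proof uses only Section 2. Assume that the graph $H$ is connected and has at least two vertices, and let $c$ be an $L$-coloring. Guess a nonempty bounded $[4]$-clean seed $S$, and let $R=R_{[4]}(S)$. Each component of $R$ is a module with an outside neighbor, so $c$ uses at most two colors on it.

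Perform one fork round, and then shrink the lists as follows.

- Replace the list of each vertex whose color was guessed or learned by that single color.
- For each component $C$ of $R$ that meets $S^+$, guess $c(C)$ and intersect the lists in $C$ with it.
- While some list is a singleton, color that vertex, remove its color from its neighbors' lists, and delete it.

Partition the remaining graph into *parts*: the remains of the components of $R$, and the single vertices outside $R$. The parts are modules. A remaining vertex $v\notin R$ has a neighbor in $S$. So its list has size 2 and equals both $\Lambda_S(v)\setminus\{4\}$ and $\Lambda_{S^+}(v)\setminus\{4\}$.

Suppose the lists of a part $D$ together contain all three colors. Then the component of $R$ containing $D$ misses $S^+$ and, being a module, has no neighbor in $S^+$. Two remaining neighbors of $D$ with different lists would form, with any vertex of $D$ in the middle, an $S$-fork surviving $S^+$. One of them would then have been deleted. So all remaining neighbors of $D$ have the same list.

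Thus each part $D$ has at most two *shared* colors, meaning colors that occur both in its lists and in those of its neighbors. Take a variable $[D,i]$ for each shared color, and forbid $[D,i]\wedge[D',i]$ for adjacent parts. Require that $D$ has an $L$-coloring with at most two colors that avoids each shared color $i$ with $[D,i]$ false.

The last constraint has at most two variables. It can be tabulated in polynomial time, because coloring from lists of size at most two reduces to 2-SAT [4]. The coloring $c$ gives a satisfying assignment, and every satisfying assignment gives an $L$-coloring. ∎
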